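\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,latexsym}
\usepackage[centertags]{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\Enum}{\mathbb{E}}
\newcommand{\Pnum}{\mathbb{P}}
\newcommand{\Qnum}{\mathbb{Q}}
\newcommand{\Znum}{\mathbb{Z}}
\newcommand{\Nnum}{\mathbb{N}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\qed}{\hfill $\Box$\medskip}
\newcommand{\Proof}{\noindent{\bf Proof.}\ }

\begin{document}
\title{Tail $\sigma$-Algebra and Average Entropy of the Range\\ for Arbitrary Random Walks on Countable Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

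\begin{abstract}
Let $R_n$ be the range up to time $n$ of a random walk $S$ on a countable group. For steps of finite
entropy, Chen, Xie and Zhao characterized the walks whose range has zero average entropy. One of their
conditions requires the tail $\sigma$-algebra of $(R_n,S_n)$ to be generated by the final range $R_\infty$.
We prove that this is true for every random walk on every countable group, with no assumption on entropy
or moments. Likewise, the exchangeable $\sigma$-algebra is always generated by the occupation numbers,
which answers a question of Kaimanovich for all walks on groups. We deduce a formula for the average entropy
in terms of $R_\infty$ alone, and a version of the vanishing criterion that allows infinite entropy. Finally,
we construct a transient reversible Markov chain for which both identifications of $\sigma$-algebras fail.
\end{abstract}

\noindent{\bf Keywords:} random walk, range, entropy, tail $\sigma$-algebra, exchangeable $\sigma$-algebra

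\noindent{\bf AMS subject classifications:} 60G50, 60J10, 60J50, 60G09

\section{Introduction}

The entropy of the range $R_n$ of a random walk was first estimated by Benjamini, Kozma, Yadin and
Yehudayoff \cite{BKYY} on $\Znum^d$, and then by Windisch \cite{W} on more general graphs. Chen, Xie and Zhao
\cite{CXZ} considered walks on groups with steps of finite entropy. In the spirit of Kaimanovich and Vershik
\cite{KV}, they expressed the average entropy $h_R=\lim_n H(R_n)/n$ through the tail $\sigma$-algebra
$\calG_\infty$ of $(R_n,S_n)$. Their main theorem says that $h_R=0$ exactly for recurrent walks and for
walks on $\Znum$ that are skip-free in the direction of their drift. For these walks they showed that
$\calG_\infty$ is generated by the final range $R_\infty$. The general description of $\calG_\infty$ was left open.

Similar questions have been asked about other records of the path. Diaconis and Freedman \cite{DF} conjectured
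that the tail of the transition counts of a transient Markov chain is generated by their final values, and
Halberstam and Hutchcroft \cite{HH} proved this. Kaimanovich \cite{K} asked when the exchangeable
$\sigma$-algebra is generated by the occupation numbers, which carry less information. This holds for walks
with bounded steps on $\Znum^d$ (James and Peres \cite{JP}) and for nearest-neighbour chains on trees (James,
Lyons and Peres \cite{JLP}). For walks of finite entropy on groups it can be deduced from the description of the
Poisson boundary of wreath products by Frisch and Silva \cite{FS}, which extends work of Lyons and Peres \cite{LP}.
Both papers rest on Kaimanovich's conditional entropy criterion, which needs finite entropy. Such a restriction
is sometimes necessary: Chawla and Frisch \cite{CF} showed that without it even the Poisson boundary of a free
group can be larger than its geometric boundary.

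In this paper we show that no restriction is needed for the range or for the occupation numbers of a walk on a
group. This turns the criterion of \cite{CXZ} into an exact formula for $h_R$. It is then natural to ask whether
the group structure can be dropped too, as it can for transition counts. We show by an example that it cannot.
To our knowledge, the result on the range is new even for finite entropy, and no negative answer to
Kaimanovich's question for Markov chains was known.

\section{Settings and Main Results}

Let $G$ be a countable group with identity $e$, and let $\mu$ be any probability measure whose support
generates $G$. On $(G^{\Nnum},\Pnum)$, where $\Pnum=\mu^{\Nnum}$, denote the coordinates by $X_1,X_2,\ldots$ and
the shift by $\theta$. Put $S_0=e$, $S_n=X_1\cdots X_n$ and $\calF_n=\sigma(X_1,\ldots,X_n)$. The range and the
occupation numbers are
$$
R_n=\{S_0,\ldots,S_n\},\qquad L_n(x)=|\{0\le k\le n: S_k=x\}|,
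$$
and $R_\infty$, $L_\infty$ are their increasing limits. Set
\begin{equation}\label{e:tails}
\calG_\infty=\bigcap_n\sigma(R_k,S_k:k\ge n),\qquad \calE=\bigcap_n\sigma(L_k,S_k:k\ge n).
\end{equation}
Then $\calG_\infty\subset\calE$, and $\calE$ is the exchangeable $\sigma$-algebra of the sequence $(S_n)$.
Our main result identifies both.

\begin{thm}\label{t:tail}
For every $(G,\mu)$,
$$
\calG_\infty=\sigma(R_\infty)\quad\mbox{and}\quad\calE=\sigma(L_\infty)\qquad \mbox{mod }\Pnum.
$$
\end{thm}

For a discrete variable $U$ and a $\sigma$-algebra $\mathcal C$, let $p(U|\mathcal C)$ be the value of
$u\mapsto\Pnum(U=u|\mathcal C)$ at $u=U$. Conditional entropy and mutual information are
$$
H(U|\mathcal C)=-\Enum\ln p(U|\mathcal C),\qquad I(U;\mathcal C)=\Enum\ln\frac{p(U|\mathcal C)}{p(U)}\in[0,\infty].
$$
We also use $H(U|\mathcal C)$ when only the conditional law of $U$ is discrete.
If $0<H(X_1)<\infty$, then by \cite[Theorems 2.1 and 2.2]{CXZ} the limit $h_R(\mu)=\lim_nH(R_n)/n$ exists and
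\begin{equation}\label{e:cxz}
h_R(\mu)=H(X_1)-H(X_1,R_\infty\circ\theta\,|\,\calG_\infty).
\end{equation}
This is trivially true when $H(X_1)=0$. If $H(X_1)=\infty$, then $H(R_n)=\infty$ for all $n\ge1$, even for a
recurrent walk. The next theorem gives a substitute for $h_R$ that makes sense for every $\mu$. Let
$$
\beta_k=1_{\{S_j=S_k\ {\rm for\ some}\ j>k\}}=\beta_0\circ\theta^k,
$$
and let $\tilde R_\infty$ be the final range of an independent walk with step law $g\mapsto\mu(g^{-1})$.

\begin{thm}\label{t:formula}
For every $(G,\mu)$ the limit $i_R(\mu)=\lim_n I(R_n;R_\infty)/n$ exists in $[0,\infty]$, and
\begin{equation}\label{e:iR}
i_R(\mu)=I(X_1;R_\infty)-H(\beta_0|X_1,R_\infty)\ \ge\ -\Enum\ln\mu(R_\infty\cup\tilde R_\infty).
\end{equation}
If $H(X_1)<\infty$, then
\begin{equation}\label{e:hR}
h_R(\mu)=i_R(\mu)=H(R_\infty|R_\infty\circ\theta)-H(R_\infty\circ\theta|R_\infty).
\end{equation}
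In particular, $H(R_n|R_\infty)=o(n)$ in that case.
\end{thm}

Call $S$ \emph{skip-free with drift} if $G$ is infinite cyclic and has a generator $a$ such that
$$
\supp(\mu)\subset\{a^j:j\le1\}\quad\mbox{and}\quad\sum_j j\mu(a^j)>0 .
$$
In \cite{CXZ} such walks are said to escape to $-\infty$ without left jump.

\begin{thm}\label{t:zero}
For every $(G,\mu)$, each of the following statements implies the other two:
\begin{enumerate}
\item[{\rm(1)}] $i_R(\mu)=0$;
\item[{\rm(2)}] some $x\in G$ is almost surely visited at a positive time;
\item[{\rm(3)}] $S$ is recurrent or skip-free with drift.
\end{enumerate}
If $H(X_1)<\infty$, they are also equivalent to $h_R(\mu)=0$, and to
\begin{enumerate}
\item[{\rm(4)}] $H(R_\infty\circ\theta|R_\infty)=H(R_\infty|R_\infty\circ\theta)$.
\end{enumerate}
\end{thm}

In \cite[Theorem 2.3]{CXZ} the entropy is assumed finite throughout, and (4) includes the further requirement
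$\calG_\infty=\sigma(R_\infty)$. By Theorem \ref{t:tail} that requirement always holds, and by (\ref{e:hR}) the
difference between the two sides of (4) is the average entropy itself.

The definitions (\ref{e:tails}) make sense for any Markov chain on a countable set, but Theorem \ref{t:tail}
does not extend that far.

\begin{thm}\label{t:example}
There is an irreducible, transient, reversible Markov chain on a locally finite graph, started at a fixed
vertex, for which some event of $\calG_\infty$ is not in the completion of $\sigma(L_\infty)$. For this chain
$\calG_\infty\ne\sigma(R_\infty)$ and $\calE\ne\sigma(L_\infty)$ mod $\Pnum$.
\end{thm}

Sections \ref{s:tail}--\ref{s:example} contain the proofs of the four theorems, in this order. Section
\ref{s:related} gives two further consequences of Theorem \ref{t:tail}.

\section{Proof of Theorem \ref{t:tail}}\label{s:tail}

We split the steps into short ones, which lie in a finite set, and rare long ones. The aim is to show that
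the tail carries almost no information about the short steps beyond what $R_\infty$ does. The difficulty is
that the long steps, and even the order in which they occur, may be far too expensive to describe. We shall
describe neither. The long steps constrain the short ones only through the requirement that all pieces join
into a single path. This requirement is a determinant, and it has small rank.

That the matrix recording whether two matchings form a single cycle has only exponential rank is a result of
Raz and Spieker \cite{RS}. The use of determinants for connectivity constraints appears in \cite{BCKN}.

We begin with two standard lemmas. The first is the combinatorial content of the BEST theorem \cite{AB}. The
encoding of a path by stacks which it describes is also used in \cite{JLP,HH}.

\begin{lem}\label{l:stack}
Let $U$ be a finite set containing $e$, and let $\dagger\notin U$. Give each $x\in U$ a non-empty finite list of
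arrows from $x$ to points of $U\cup\{\dagger\}$. Suppose that out-degree minus in-degree equals $1_{\{x=e\}}$ at
every $x\in U$. Start at $e$ and always follow the first unused arrow. This walk ends at $\dagger$, and it uses
every arrow if and only if the last arrows of the lists form no directed cycle.
\end{lem}
\Proof
By the degree condition the walk can stop only at $\dagger$. If it uses every arrow, then the time of last visit
increases along each last arrow, so there is no cycle. Otherwise the unused arrows form a non-empty graph on
$U$ with equal in- and out-degrees. The last arrow at a vertex of this graph is unused, so it leads to a vertex
of the same graph. Iterating gives a cycle.
\qed

The second lemma is Auerbach's maximal determinant argument.

\begin{lem}\label{l:dom}
Let $\calW$ be a non-empty finite set and let $M\subset\mathbb R^{\calW}$ be a subspace of dimension at most $r$.
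There is a probability vector $q$ on $\calW$ such that $p\le rq$ for every probability vector $p\in M$.
\end{lem}
\Proof
The probability vectors in $M$ form a compact set $\Delta$, which we may assume non-empty. Let $s\le r$ be the
dimension of its span. Choose $p_1,\ldots,p_s\in\Delta$ maximizing the absolute value of their determinant in a
fixed basis of the span. By Cramer's rule each $p\in\Delta$ equals $\sum_jc_jp_j$ with $|c_j|\le1$. Take
$q=s^{-1}\sum_jp_j$.
\qed

In the next two lemmas $S$ is transient, and we discard the null set on which some point is visited infinitely
often. To treat the range and the occupation numbers together, fix $c\in\{1,\infty\}$ and put
$$
V_n=L_n\wedge c,\quad V=L_\infty\wedge c,\quad \calT_n=\sigma(V_k,S_k:k\ge n),\quad \calT=\bigcap_n\calT_n .
$$
Thus $\sigma(V)\subset\calT$, and we must prove equality mod $\Pnum$. Set
$$
Z_k=(X_{k+1},\beta_k),\qquad \calZ_k=\sigma(Z_0,\ldots,Z_{k-1}).
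$$

\begin{lem}\label{l:shift}
For all $k\ge0$ and all $z$, almost surely
\begin{align*}
\Pnum(Z_k=z\,|\,\sigma(V)\vee\calZ_k)&=\Pnum(Z_0=z|V)\circ\theta^k,\\
\Pnum(Z_k=z\,|\,\calT\vee\calZ_k)&=\Pnum(Z_0=z|\calT)\circ\theta^k.
\end{align*}
\end{lem}
\Proof
Since $\calF_k$ is independent of $\theta^k$, it is enough to show that
\begin{equation}\label{e:shift}
\sigma(V)\vee\calZ_k=\calF_k\vee\sigma(V\circ\theta^k),\qquad \calT\vee\calZ_k=\calF_k\vee\theta^{-k}\calT .
\end{equation}
By induction we may take $k=1$. Write $V'_n(x)=(V_{n-1}\circ\theta)(X_1^{-1}x)$. Then
$$
V_n=(1_{\{e\}}+V_n')\wedge c,\qquad S_n=X_1\,(S_{n-1}\circ\theta),\qquad
\beta_0=1_{\{(V\circ\theta)(X_1^{-1})>0\}}.
$$
Conversely, $V_n'=V_n$ off $e$. If $c=\infty$, then $V_n'(e)=V_n(e)-1$. If $c=1$, then $V_n'(e)=\beta_0$ for all
large $n$. Letting $n\to\infty$ gives the first identity in (\ref{e:shift}).

A tail event of a sequence can be written as the event that the sequence lies in a measurable set which is
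invariant under changes of finitely many terms. So the same relations show that on each set $\{X_1=g\}$ an event
of $\calT$ agrees with an event of $\theta^{-1}\calT$. They also show that on each set $\{Z_0=z\}$ an event of
$\theta^{-1}\calT$ agrees with an event of $\calT$. This gives the second identity.
\qed

Let $F\subset G$ be finite and symmetric, with $e\in F$. A step is \emph{short} if it lies in $F$, and \emph{long}
otherwise. Put $\bar X_k=X_k$ for a short step and $\bar X_k=*$ for a long one, and let
$$
Y_k=(\bar X_{k+1},\beta_k),\qquad \varepsilon=\mu(G\setminus F).
$$
The variable $Y_k$ is a function of $Z_k$ with finitely many values. The main estimate is the following.

\begin{lem}\label{l:main}
For every $\eta\in(0,1)$,
$$
H(Y_0|V)-H(Y_0|\calT)\le 5\ln\frac1{1-\eta}+3\varepsilon\ln\frac1\eta+2\varepsilon\ln2 .
$$
\end{lem}
\Proof
Fix $n$, and let $N$ be the number of long steps among $X_1,\ldots,X_n$. Join $x$ to $xg$ for all $x\in G$ and
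$g\in F$. Components and clusters will refer to this graph.

\medskip\noindent\emph{Step 1: encoding the path.}
To each $x\in R_n$ we attach two words.
\begin{itemize}
\item The word $A_x$ lists, in order of time, the letters $\bar X_{k+1}$ with $k<n$ and $S_k=x$. If $x=S_n$, a final
$*$ is appended.
\item The word $B_x$ lists, in order of time, the points $S_{k+1}$ with $k<n$, $S_k=x$ and $X_{k+1}\notin F$. If
$x=S_n$, a final $\dagger$ is appended.
\end{itemize}
Read a letter $g\in F$ of $A_x$ as a short arrow from $x$ to $xg$. Read its $j$-th star as a long arrow from $x$ to
the $j$-th letter of $B_x$. The walk of Lemma \ref{l:stack} is then $S_0,\ldots,S_n,\dagger$.

Let $m^+(x)=|B_x|$. Let $m^-(x)$ be $1_{\{x=e\}}$ plus the number of occurrences of $x$ in all the words $B_y$.
For a component $Q$ of $R_n$, put $t(Q)=\sum_{x\in Q}|A_x|$. Then
\begin{equation}\label{e:sums}
\sum_{x\in R_n}m^+(x)=\sum_{x\in R_n}m^-(x)=N+1,\qquad \sum_Qt(Q)=n+1 .
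\end{equation}
There are at most $N+1$ components, since $m^->0$ at the first visited point of each. Write $A=(A_x)_{x\in R_n}$,
$A_Q=(A_x)_{x\in Q}$ and
$$
\Theta=\big(V_n,\ S_n,\ (B_x)_{x\in R_n},\ (t(Q))_Q\big).
$$

A \emph{type} is a tuple $\xi=(Q,t,m^+,m^-,v)$, where $Q\subset G$ is finite, $t$ is an integer, and $m^+,m^-,v$
are integer-valued functions on $Q$. Let $\calW(\xi)$ be the finite set of families $\alpha=(\alpha_x)_{x\in Q}$ of
non-empty words over $F\cup\{*\}$, of total length $t$, such that for each $x\in Q$:
\begin{enumerate}
\item[(a)] $\alpha_x$ has $m^+(x)$ stars, and $xg\in Q$ for each of its other letters $g$;
\item[(b)] $|\alpha_x|$ equals $m^-(x)$ plus the number of short arrows of $\alpha$ pointing to $x$;
\item[(c)] $|\alpha_x|\wedge c=v(x)$.
\end{enumerate}
Each component $Q$ of $R_n$ has a type $\xi_Q=(Q,t(Q),m^+|_Q,m^-|_Q,V_n|_Q)$. This type is a function of $\Theta$,
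and $A_Q\in\calW(\xi_Q)$.

\medskip\noindent\emph{Step 2: the rank bound.}
For a type $\xi$, let $D^\pm=\{x\in Q:m^\pm(x)>0\}$. We claim that for every $\xi$ with $\calW(\xi)\neq\emptyset$
there is a non-random probability vector $q_\xi$ on $\calW(\xi)$ with the following property. Given any value of
$\Theta$ and any component $Q$ of type $\xi$,
\begin{equation}\label{e:rank}
\Pnum\big(A_Q=\alpha\,\big|\,\Theta,(A_x)_{x\notin Q}\big)\le2^{|D^-|+|D^+|}\,q_\xi(\alpha),\qquad\alpha\in\calW(\xi).
\end{equation}

Fix possible values of $\Theta$ and of the words $A_x$, $x\notin Q$. Replace $A_Q$ by $\alpha\in\calW(\xi)$. By (a)
and (b), the resulting lists of arrows satisfy the assumptions of Lemma \ref{l:stack}. If their last arrows form
no cycle, they encode a path of $n$ steps. By (c) and the condition on total length, this path has the prescribed
value of $\Theta$, and it has the prescribed words outside $Q$. Every path with these data arises from exactly one
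$\alpha$ in this way. Hence the left side of (\ref{e:rank}) is proportional, as a function of $\alpha$, to
\begin{equation}\label{e:weight}
w(\alpha)\,1_{\{{\rm the\ last\ arrows\ form\ no\ cycle}\}},
\end{equation}
where $w(\alpha)$ is the product of $\mu(g)$ over all letters $g\ne*$ of $\alpha$.

Call $\alpha$ \emph{acyclic} if those of its last arrows which are short form no cycle. Otherwise
(\ref{e:weight}) vanishes. For acyclic $\alpha$ define $\phi_\alpha:D^-\to D^+$ by following last arrows until
reaching a point whose word ends with $*$. This map depends only on $\alpha$ and $\xi$.

Define $\psi:D^+\to D^-\cup\{\dagger\}$ as follows. From $y\in D^+$ go to the last letter of $B_y$, and then follow
last arrows until the first arrival in $Q\cup\{\dagger\}$. There is no cycle of last arrows outside $Q$, because
the fixed words come from a path, so this procedure ends. An arrival in $Q$ is by a long arrow, since $Q$ is a
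component, and so it occurs in $D^-$. The map $\psi$ does not depend on $\alpha$.

For acyclic $\alpha$, a cycle of last arrows must meet $Q$ and contain a long arrow landing in $Q$. So such a
cycle exists if and only if $\psi\circ\phi_\alpha$ has a cycle in $D^-$. Introduce the matrices
$$
\Phi_\alpha(x,y)=1_{\{\phi_\alpha(x)=y\}},\qquad \Psi(y,x)=1_{\{\psi(y)=x\}}\qquad(x\in D^-,\ y\in D^+).
$$
If there is no cycle, then $\Phi_\alpha\Psi$ is nilpotent. If there is one, its indicator is a left fixed vector of
$\Phi_\alpha\Psi$. Therefore the indicator in (\ref{e:weight}) equals
$$
\det({\rm Id}-\Phi_\alpha\Psi)=\sum_{\substack{J\subset D^-,\ K\subset D^+\\ |J|=|K|}}
(-1)^{|J|}\det\Phi_\alpha[J,K]\,\det\Psi[K,J],
$$
where we expanded in principal minors and used the Cauchy--Binet formula. It follows that the conditional law in
(\ref{e:rank}) lies in the span of the functions
$$
\alpha\mapsto w(\alpha)\,1_{\{\alpha\ {\rm acyclic}\}}\det\Phi_\alpha[J,K].
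$$
This span depends only on $\xi$, and its dimension is at most $2^{|D^-|+|D^+|}$. Lemma \ref{l:dom} now gives
(\ref{e:rank}).

\medskip\noindent\emph{Step 3: a lower bound for $H(Y_0|\calT)$.}
By averaging, (\ref{e:rank}) remains true if we condition on $\Theta$ and on the words in only some of the other
components. Reveal the components one at a time and use (\ref{e:sums}). This gives
$$
p(A|\Theta)\le4^{N+1}e^{-\Lambda},\qquad\mbox{where}\quad\Lambda=-\sum_Q\ln q_{\xi_Q}(A_Q).
$$
So $\Enum\Lambda\le H(A|\Theta)+2(n\varepsilon+1)\ln2$.

Put $\mathcal B=\sigma(\Theta)\vee\calT_n=\sigma(\Theta,X_{n+1},X_{n+2},\ldots)$. By independence,
$H(A|\Theta)=H(A|\mathcal B)$. The words $B_x$ and the letters $Y_0,\ldots,Y_{k-1}$ determine
$Z_0,\ldots,Z_{k-1}$ for $k\le n$. Hence $\calT\vee\calZ_k\subset\mathcal B\vee\sigma(Y_0,\ldots,Y_{k-1})$, and $A$
is a function of $\Theta,Y_0,\ldots,Y_{n-1}$. By Lemma \ref{l:shift},
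$$
H(A|\mathcal B)\le\sum_{k<n}H(Y_k|\mathcal B,Y_0,\ldots,Y_{k-1})\le\sum_{k<n}H(Y_k|\calT\vee\calZ_k)=nH(Y_0|\calT).
$$
Thus
\begin{equation}\label{e:lower}
\Enum\Lambda\le nH(Y_0|\calT)+2(n\varepsilon+1)\ln2<\infty .
\end{equation}

\medskip\noindent\emph{Step 4: an upper bound for $H(Y_0|V)$.}
We construct a probability measure $\Qnum_V$, depending only on $V$. It assigns to each point of $R_\infty$ an
infinite word over the alphabet $(F\cup\{*\})\times\{0,1\}$, as follows.
\begin{enumerate}
\item[(i)] Declare the points of $R_\infty$ closed with probability $\eta$ and open otherwise, independently.
\item[(ii)] For each finite open cluster $Q$, sample $t$ with law $\eta(1-\eta)^j$, $j\ge0$. For each $x\in Q$,
sample $m^+(x)$, $m^-(x)$ and $f(x)$ with law $(1-\eta)\eta^j$, $j\ge0$. All these choices are independent. Put
$v=1$ if $c=1$, and $v=V|_Q-f$ if $c=\infty$. This defines a type $\xi$.
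\item[(iii)] If $\calW(\xi)\ne\emptyset$, sample $\alpha$ from $q_\xi$, independently for different clusters. Give
the last letter of $\alpha_x$ the mark $1_{\{f(x)>0\}}$, and give its other letters the mark $1$.
\end{enumerate}
Finally, fill all remaining positions of all words with a fixed letter.

For $k\le n$, let $C_k$ be the set of assignments in which the word at each $x$ begins with the letters $Y_j$
($j<k$, $S_j=x$), taken in order of time. We bound $\Qnum_V(C_n)$ from below. Put
$$
\partial_n=(R_nF\cap R_\infty)\setminus R_n,\qquad f_n(x)=L_\infty(x)-L_n(x),\qquad
J_n=|\partial_n|+\sum_{x\in R_n}f_n(x).
$$
If $R_n$ is open and $\partial_n$ is closed, then the components of $R_n$ are open clusters. Suppose moreover that
on each component $Q$ we sample the true values of $t,m^+,m^-$, then $f=f_n$, and then $\alpha=A_Q$. The type is
then $\xi_Q$, the marks agree with the $\beta_j$, and the assignment lies in $C_n$. By (\ref{e:sums}) and the bound
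on the number of components,
\begin{equation}\label{e:prior}
\Qnum_V(C_n)\ge(1-\eta)^{5(n+1)}\,\eta^{3(N+1)+J_n}\,e^{-\Lambda}>0\qquad\mbox{a.s.}
\end{equation}
Transience gives $\sum_j\Pnum(S_j\in F)<\infty$, and so
\begin{equation}\label{e:J}
\Enum J_n\le\Enum\,|\{j>n:S_j\in R_nF\}|\le\sum_{l=0}^n\sum_{j>l}\Pnum(S_j\in F)=o(n).
\end{equation}

For $k<n$, let $\kappa_k(y)$ be the probability under $\Qnum_V(\cdot\,|C_k)$ that the first unspecified letter of
the word at $S_k$ is $y$. This probability vector is $\sigma(V)\vee\calZ_k$-measurable, and
$\prod_{k<n}\kappa_k(Y_k)=\Qnum_V(C_n)$. By Lemma \ref{l:shift} and the non-negativity of relative entropy,
$$
nH(Y_0|V)=\sum_{k<n}H(Y_k|\sigma(V)\vee\calZ_k)\le-\sum_{k<n}\Enum\ln\kappa_k(Y_k)=-\Enum\ln\Qnum_V(C_n).
$$
Together with (\ref{e:prior}) and (\ref{e:J}), this yields
$$
nH(Y_0|V)\le\Enum\Lambda+5(n+1)\ln\frac1{1-\eta}+\big(3n\varepsilon+o(n)\big)\ln\frac1\eta .
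$$
Insert (\ref{e:lower}), divide by $n$ and let $n\to\infty$.
\qed

\noindent{\bf Proof of Theorem \ref{t:tail}.}
Suppose first that $S$ is recurrent. Its excursions from $e$ are i.i.d., and permuting finitely many of them
leaves $(L_n,S_n)$ unchanged for large $n$. By the Hewitt--Savage law $\calE$ is trivial, and so are its
sub-$\sigma$-algebras $\calG_\infty$, $\sigma(R_\infty)$ and $\sigma(L_\infty)$.

Now let $S$ be transient. The difference $H(Y_0|V)-H(Y_0|\calT)$ is the conditional mutual information of $Y_0$
and $\calT$ given $V$. It is therefore non-negative and non-decreasing in $F$. In Lemma \ref{l:main}, let
$F\uparrow G$ and then $\eta\downarrow0$. We find that the difference vanishes for every $F$. Hence
$\Pnum(Z_0=z|\calT)=\Pnum(Z_0=z|V)$ for every $z$.

By Lemma \ref{l:shift}, the conditional law of $Z_k$ given $\calT\vee\calZ_k$ is then a function of
$V,Z_0,\ldots,Z_{k-1}$. Induction on $k$ shows that $\Pnum(Z_0=z_0,\ldots,Z_k=z_k|\calT)$ is almost surely a
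function of $V$. The $Z_k$ generate all events, so the same is true of $\Pnum(E|\calT)$ for every event $E$.
Taking $E\in\calT$ gives $\calT=\sigma(V)$ mod $\Pnum$. The cases $c=1$ and $c=\infty$ are the two assertions of
the theorem.
\qed

\section{Proof of Theorem \ref{t:formula}}

If $S$ is recurrent, then $R_\infty=G$ almost surely and $\calG_\infty$ is trivial. Using (\ref{e:cxz}), we see
that every term in (\ref{e:iR}) and (\ref{e:hR}) is zero. So let $S$ be transient, and use Section \ref{s:tail} with
$c=1$. Write $\mathbf X=(X_1,\ldots,X_n)$ and $\mathbf b=(\beta_0,\ldots,\beta_{n-1})$. Lemma \ref{l:shift} gives
$$
\ln\frac{p(\mathbf X,\mathbf b|R_\infty)}{p(\mathbf X)}=\sum_{k<n}\Big(\ln\frac{p(Z_0|R_\infty)}{\mu(X_1)}\Big)\circ\theta^k .
$$
All terms have integrable negative part. Taking expectations,
\begin{equation}\label{e:add}
I(\mathbf X;R_\infty)-H(\mathbf b|\mathbf X,R_\infty)=n\big[I(X_1;R_\infty)-H(\beta_0|X_1,R_\infty)\big].
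\end{equation}
Let $\tau$ be the first return time to $e$. The bit $\beta_k$ differs from an $\calF_n$-measurable bit only with
probability $\Pnum(n-k<\tau<\infty)$, which tends to zero as $n-k\to\infty$. Hence
$H(\mathbf b|\mathbf X,R_\infty)\le\sum_{k<n}H(\beta_k|\mathbf X)=o(n)$. By the Markov property,
$I(\mathbf X;R_\infty)=I(R_n,S_n;R_\infty)$. This lies between $I(R_n;R_\infty)$ and $I(R_n;R_\infty)+\ln(n+1)$.
So (\ref{e:add}) proves the existence of $i_R(\mu)$ and the equality in (\ref{e:iR}).

The inequality is a version of the boundary estimates in \cite{BKYY,CXZ}. For $E\subset G$, consider the walk
whose every step is conditioned to land in $E$, and which is killed when this is impossible. Let $\kappa_E$ be
the sub-probability law of its first $n$ increments. Then
$$
\kappa_{R_\infty}(\mathbf X)=p(\mathbf X)\prod_{k<n}\mu(S_k^{-1}R_\infty)^{-1},\qquad
\Enum\ln\frac{p(\mathbf X|R_\infty)}{\kappa_{R_\infty}(\mathbf X)}\ge0 .
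$$
Therefore $I(\mathbf X;R_\infty)\ge-\sum_{k<n}\Enum\ln\mu(S_k^{-1}R_\infty)$. The set $S_k^{-1}R_\infty$ is
distributed as the union of $R_\infty$ and the range up to time $k$ of the independent reversed walk. So each of
the $n$ terms contributes at least $-\Enum\ln\mu(R_\infty\cup\tilde R_\infty)$, as required.

Finally, suppose $H(X_1)<\infty$. By (\ref{e:cxz}), Theorem \ref{t:tail} and (\ref{e:shift}),
$$
h_R(\mu)=H(X_1)-H(X_1,R_\infty\circ\theta|R_\infty)=H(X_1)-H(X_1,\beta_0|R_\infty)=i_R(\mu).
$$
Put $h'=H(X_1|R_\infty,R_\infty\circ\theta)$. The step $X_1$ is independent of $R_\infty\circ\theta$, and the two
together determine $R_\infty$. So the chain rule gives
$$
H(X_1)=H(R_\infty|R_\infty\circ\theta)+h',\qquad
H(X_1,R_\infty\circ\theta|R_\infty)=H(R_\infty\circ\theta|R_\infty)+h' .
$$
Subtracting proves (\ref{e:hR}).
\qed

\section{Proof of Theorem \ref{t:zero}}

Put $u(x)=\Pnum(x\in R_\infty)$ and $\Sigma=\{x:u(x)=1\}$. The following lemma is essentially the implication
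(2)$\Rightarrow$(3) of \cite{CXZ}. We include a proof, which makes no use of entropy.

\begin{lem}\label{l:sigma}
If $S$ is transient and $\Sigma\ne\{e\}$, then $S$ is skip-free with drift, and $\Sigma=\{a^k:k\ge0\}$ for the
corresponding generator $a$.
\end{lem}
\Proof
Let $T_x=\inf\{n\ge0:S_n=x\}$. By the strong Markov property, $\Sigma$ is closed under products, and
\begin{equation}\label{e:order}
y\in\Sigma,\quad\Pnum(T_x<T_y)>0\quad\Longrightarrow\quad x^{-1}y\in\Sigma .
\end{equation}
Transience gives $\Sigma\cap\Sigma^{-1}=\{e\}$. Hence, for distinct $x,y\in\Sigma$, almost surely $T_x<T_y$ holds
if and only if $x^{-1}y\in\Sigma$. In particular the first point $a$ of $\Sigma\setminus\{e\}$ to be visited is
non-random. It has infinite order, and $a^{-1}y\in\Sigma$ for all $y\in\Sigma\setminus\{e\}$. If some $y\in\Sigma$
were not a non-negative power of $a$, we would get $a^{-k}y\in\Sigma\setminus\{e\}$ for all $k\ge0$. Then
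$T_y>T_{a^k}$ for all $k$, which is impossible. So $\Sigma=\{a^k:k\ge0\}$.

For $g\in\supp(\mu)\setminus\{a\}$, (\ref{e:order}) gives $g^{-1}a\in\Sigma$. Thus
$\supp(\mu)\subset\{a^j:j\le1\}$, and we may identify $G$ with $\Znum$ and $a$ with $1$. If the mean step were in
$[-\infty,0)$, the walk would be bounded above, although it visits all positive integers. If the mean were zero,
the walk would be recurrent. So the mean is positive.
\qed

\noindent{\bf Proof of Theorem \ref{t:zero}.}
A recurrent walk satisfies (1)--(3), so let $S$ be transient.

(1)$\Rightarrow$(2). Choose $g\in\supp(\mu)\setminus\{e\}$. By (\ref{e:iR}), $g\in R_\infty\cup\tilde R_\infty$
almost surely. The Green function of the reversed walk at $x$ equals that of $S$ at $x^{-1}$, so
$\Pnum(g\in\tilde R_\infty)=u(g^{-1})$. By independence, $(1-u(g))(1-u(g^{-1}))=0$. So (2) holds with $x=g$ or
$x=g^{-1}$.

(2)$\Rightarrow$(3). The point $x$ differs from $e$, and Lemma \ref{l:sigma} applies.

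(3)$\Rightarrow$(1). Identify $G$ with $\Znum$ and $a$ with $1$. Then $R_\infty=[\inf_kS_k,\infty)\cap\Znum$ almost
surely. Given the pair $(\min_{k\le n}S_k,S_n)$, this set is independent of $\calF_n$. Both integers in the pair
have first absolute moment $O(n)$, hence entropy $O(\ln n)$. So $I(R_n;R_\infty)=O(\ln n)$.

The assertions for finite entropy follow from (\ref{e:hR}).
\qed

\section{Proof of Theorem \ref{t:example}}\label{s:example}

The graph is a ladder in which each rung is replaced by many parallel bridges. The range will show which
bridges were crossed, but even the occupation numbers will not show in which direction. The parity of the number
of crossings, together with the current position, then reveals the side on which the walk began. We shall see
that $L_\infty$ does not determine this side.

\medskip\noindent\emph{The chain.}
The vertices are a root $o$, the \emph{rail} vertices $(k,s)$, and the vertices $(k,s,m)$, where $k\ge1$,
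$s\in\{0,1\}$ and $1\le m\le M_k$. We call $k$ the level and $s$ the side. The pair $\{(k,0,m),(k,1,m)\}$ is the
\emph{bridge} with label $m$ at level $k$. The conductances are as follows, with $p_k,\rho_k\in(0,1)$ and $C_k>0$.
$$
\begin{array}{ll}
o\sim(1,s): & 1,\\
\mbox{loop at }(k,s): & C_k,\\
(k,s)\sim(k+1,s): & p_kC_k,\\
(k,s)\sim(k,s,m): & (1-p_k)C_k/M_k,\\
(k,0,m)\sim(k,1,m): & \frac{\rho_k}{1-\rho_k}(1-p_k)C_k/M_k .
\end{array}
$$
The chain $S$ starts at $o$ and moves to a neighbour with probability proportional to conductance, a loop being
counted once. Let $\Pnum_s$ be its law given $S_1=(1,s)$.

We compare $S$ with an idealized path $S^*$. It has the same first step and then makes independent moves. From
$(k,s)$ it does one of the following, the label $m$ being uniform:
\begin{itemize}
\item it \emph{stays}, with probability $1/2$;
\item it \emph{climbs} to $(k+1,s)$, with probability $p_k/2$;
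\item it \emph{probes}, following $(k,s,m),(k,s)$, with probability $(1-p_k)(1-\rho_k)/2$;
\item it \emph{crosses}, following $(k,s,m),(k,1-s,m),(k,1-s)$, with probability $(1-p_k)\rho_k/2$.
\end{itemize}
The number $N_k$ of crossings at level $k$ is geometric on $\{0,1,\ldots\}$, with mean
$\nu_k=(1-p_k)\rho_k/p_k$. The expected number of moves at that level is $2/p_k$.

Let $\varepsilon_k=2^{-k-4}$, so that $\sum_k\varepsilon_k=1/16$. We choose the parameters level by level. First
take $\nu_k\ge1$ so large that
\begin{equation}\label{e:N}
\Enum\min(1,4N_k^{-1/2})\le\varepsilon_k .
\end{equation}
Next put $\rho_k=\varepsilon_k/\nu_k$, which fixes $p_k$. Take $M_k$ so large that the probability that $S^*$ uses
some label twice at level $k$ is at most $\varepsilon_k$. Finally, take $C_k$ so large that the probability that
$S$ steps down from $(k,s)$ to the previous level (or to $o$) is at most $p_k\varepsilon_k/2$.

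We can couple $S$ and $S^*$ so that they separate only when $S$ steps down, or when it turns back just after
traversing the middle edge of a bridge. The probability that they first separate at level $k$ is at most
$\varepsilon_k+\nu_k\rho_k=2\varepsilon_k$. Thus, under either $\Pnum_s$,
\begin{equation}\label{e:good}
\mbox{$S=S^*$ and no bridge is used twice, with probability at least $13/16$.}
\end{equation}
In particular the chain, which is irreducible and reversible, is transient.

\medskip\noindent\emph{A tail variable.}
For $n\ge1$, let $\zeta_n\in\{0,1\}$ be the parity of the side of $S_n$ plus the number of bridges contained in
$R_n$. Here we give $o$ the side $0$. Then $\zeta=\limsup_n\zeta_n$ is $\calG_\infty$-measurable. On the event in
(\ref{e:good}), the side changes exactly when a new bridge is completed, so $\zeta_n$ is constant. Hence
\begin{equation}\label{e:zeta}
\Pnum_1(\zeta=1)-\Pnum_0(\zeta=1)\ge\frac{10}{16}.
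\end{equation}

\medskip\noindent\emph{The occupation numbers.}
Consider $S^*$ at level $k$, and condition on $N_k=N$. The crossings divide the time spent at this level into
$N+1$ sojourns on alternating sides. The sequences of stays and probes in these sojourns are i.i.d. Put
$\lambda=p_k+(1-p_k)\rho_k$. On a side with $r\ge1$ sojourns, the number $\pi$ of probes has law
$$
\binom{\pi+r-1}{\pi}\lambda^r(1-\lambda)^\pi .
$$
Replacing $r$ by $r+1$ multiplies this by $\lambda(\pi+r)/r$, which has mean $1$ and variance $(1-\lambda)/r$.
Given $\pi$, the number $v$ of visits to the rail vertex has law $\binom{v-1}{d-1}2^{-v}$, where $d=\pi+r$.
Replacing $d$ by $d+1$ multiplies this by $(v-d)/d$, which has mean $1$ and variance $2/d$. By the Cauchy--Schwarz
inequality, the laws of $(\pi,v)$ for $r$ and for $r+1$ sojourns are at total variation distance at most
$\frac12(1+\sqrt2)r^{-1/2}$.

The occupation numbers at level $k$ are determined by the pairs $(\pi,v)$ of the two sides and by the labels of
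the probes and crossings, which are independent and uniform. A crossing contributes one visit to each vertex of
its bridge, whatever its direction.

Now change the side on which $S^*$ enters level $k$. If $N$ is odd, each side still has $(N+1)/2$ sojourns, and
the law of the occupation numbers is unchanged. If $N\ge2$ is even, the numbers of sojourns $N/2$ and $N/2+1$ are
exchanged. The law then changes by at most $(1+\sqrt2)(N/2)^{-1/2}\le4N^{-1/2}$ in total variation.

By (\ref{e:N}), two copies of $S^*$ that enter level $k$ on opposite sides can be coupled so that they have the
same $N_k$, and so that their occupation numbers at this level agree with probability at least $1-\varepsilon_k$.
They enter level $k+1$ on opposite sides again. Repeating the coupling at every level makes all their occupation
numbers agree with probability at least $15/16$. By (\ref{e:good}), the laws of $L_\infty$ under $\Pnum_0$ and
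$\Pnum_1$ are therefore at total variation distance at most $(3+1+3)/16=7/16$.

Since $\Pnum=\frac12(\Pnum_0+\Pnum_1)$, comparison with (\ref{e:zeta}) shows that $\{\zeta=1\}$ is not in the
completion of $\sigma(L_\infty)$. The last assertion of the theorem follows from $\calG_\infty\subset\calE$ and
$\sigma(R_\infty)\subset\sigma(L_\infty)$.
\qed

\section{Some Related Results}\label{s:related}

We return to random walks on groups.

\subsection{When the tail is trivial}
It is asserted in \cite{CXZ} that $\calG_\infty$ is trivial only for recurrent walks. There is exactly one family
of exceptions, whether or not the entropy is finite.

\begin{cor}
The $\sigma$-algebra $\calG_\infty$ is trivial if and only if $S$ is recurrent or $\supp(\mu)\subset\{e,a\}$ for
some $a\in G$.
\end{cor}
\Proof
By Theorem \ref{t:tail}, triviality means that $R_\infty$ is almost surely constant. This holds in both of the
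stated cases. Conversely, if $R_\infty$ is almost surely constant, then $\supp(\mu)\subset\Sigma$. For a transient
walk, Lemma \ref{l:sigma} then gives $\supp(\mu)\subset\{a^j:j\le1\}\cap\{a^j:j\ge0\}=\{e,a\}$.
\qed

\subsection{Harmonic functions of the range}
Theorem \ref{t:tail} also gives a Poisson formula for the Markov chain $(R_n,S_n)$. We take as its state space
the set of pairs that it reaches with positive probability.

\begin{cor}
Every bounded harmonic function $h$ of the chain $(R_n,S_n)$ has the form
$$
h(E,x)=\Enum\,\varphi(E\cup xR_\infty)
$$
for some bounded measurable function $\varphi$ on the subsets of $G$.
\end{cor}
\Proof
The limit of the bounded martingale $h(R_n,S_n)$ is $\calG_\infty$-measurable, so it equals $\varphi(R_\infty)$
almost surely for some bounded $\varphi$. Condition on $\calF_n$ and use
$R_\infty=R_n\cup S_n(R_\infty\circ\theta^n)$.
\qed

\end{document}
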